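\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\DeclareMathOperator{\GL}{GL}
\newcommand{\br}[3]{[#1,#2,#3]}

\title[Small covers by folding]{Small covers over $3$-polytopes by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi and Kim recently showed, independently of the Four Color Theorem, that there is a small cover over each simple convex $3$-polytope.
We give a shorter proof.
It rests on Euler's formula and a single local reduction, which folds a cycle of length four or six onto a path.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Z_2$ be the two-element field, let $\W=\Z_2^3$ have standard basis $e_1,e_2,e_3$, and let $\W^\times=\W\setminus\{0\}$.
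For $a,b,c\in\W$, we denote the determinant by $\br{a}{b}{c}$ and the span of $a$ and $b$ by $\langle a,b\rangle$.
All graphs are finite, and embeddings are taken in the sphere.
By a \emph{plane triangulation} we mean a connected plane graph without loops, possibly with parallel edges, whose faces are all bounded by $3$-cycles.
A \emph{mod~$2$ characteristic function} on it labels the vertices by elements of $\W^\times$ so that each face carries a basis of $\W$.

Our aim is a short proof of the following theorem that does not rely on the Four Color Theorem.

\begin{theorem}[{Choi and Kim~\cite[Theorem~1.1]{CK}}]\label{thm:main}
    There is a mod~$2$ characteristic function on every plane triangulation.
\end{theorem}

We prove it in a form better suited to induction.
A labeling $V(G)\to\W^\times$ of a simple graph $G$ is \emph{good} if the ends of each edge receive different labels and each $3$-cycle, facial or not, carries a basis.

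\begin{theorem}\label{thm:good}
    Every simple planar graph has a good labeling.
\end{theorem}

Theorem~\ref{thm:main} follows at once.
Keep one edge from each parallel class of the triangulation.
The vertices of any face still span a $3$-cycle, so a good labeling of the resulting simple graph is a mod~$2$ characteristic function.

Theorem~\ref{thm:main} comes from toric topology.
Let $P$ be a simple convex $3$-polytope.
From a mod~$2$ characteristic function on the triangulation dual to $\partial P$, Davis and Januszkiewicz~\cite{DJ} build a \emph{small cover} over $P$, that is, a closed $3$-manifold on which $\Z_2^3$ acts in a locally standard way with quotient $P$.
Hence there is a small cover over every such $P$.
They deduced this from the Four Color Theorem~\cite[Example~1.21]{DJ}.

Choi and Kim~\cite{CK} removed the dependence on that theorem, and they located a gap in an earlier argument of Liu~\cite[Appendix~A]{CK}.
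They split a triangulation along $2$-cycles and separating triangles, remove vertices of degree three and four, and then invoke Wernicke's theorem~\cite{W} to find an edge of type $(5,5)$ or $(5,6)$.
Each type has its own reduction and extension lemma, and in both cases digons must be tracked and removed to recover a triangulation.

Two observations shorten the argument.
The first is that \emph{every vertex of degree six is reducible}, whatever the degrees of its neighbors: one folds the surrounding hexagon onto a path.
The same fold and the same linear algebra lemma handle a vertex of degree four and an edge of type $(5,5)$.
Thus one local reduction suffices, and Wernicke's theorem is replaced by the inequality $\frac15+\frac17+\frac17<\frac12$.
The second observation is that good labelings pull back along graph homomorphisms.
The reduced graph therefore only has to be planar, and we need no discussion of its faces, of digons, or of $2$-cycles.
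See Sections~\ref{sec:lemmas} and~\ref{sec:fold}.

Although we assume no result of~\cite{CK}, we take several ideas from it.
At an edge of type $(5,5)$, our fold and the choice of the sum of the two new labels are those of~\cite[Lemma~3.2]{CK}.
The fold at a vertex of degree six is what remains of their $(5,6)$ reduction when the vertex of degree five is left in place.
Lemma~\ref{lem:path} below unifies~\cite[Corollary~2.2]{CK} with the computation in~\cite[Lemma~3.2]{CK}, and we glue along triangles as in~\cite[Lemma~2.4]{CK}.
Identifying nonadjacent neighbors is a familiar device from proofs of the Five Color Theorem; see, for example,~\cite{K}.
Summing reciprocal degrees over faces goes back to Lebesgue~\cite{L}.

Choi and Kim also prove that the five-valued version of Theorem~\ref{thm:main} is equivalent to the Four Color Theorem.
For completeness, Section~\ref{sec:five} gives a slightly shortened form of their argument.
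It is not used elsewhere.

\section{Labels and degrees}\label{sec:lemmas}

The first lemma supplies the labels of all deleted vertices.

\begin{lemma}\label{lem:path}
    Let $a,b,c,d\in\W^\times$ satisfy $a\ne b$, $b\ne c$, and $c\ne d$.
    For every $t\in\langle b,c\rangle$, there are $p,q\in\W^\times$ such that $p+q=t$ and
    \begin{equation}\label{eq:path}
        \br{p}{a}{b}=\br{p}{b}{c}=\br{q}{b}{c}=\br{q}{c}{d}=1.
    \end{equation}
\end{lemma}
\begin{proof}
    Two proper subspaces never cover $\W$.
    Choose
    $$
        p_0\notin\langle a,b\rangle\cup\langle b,c\rangle
        \quad\text{and}\quad
        q_0\notin\langle b,c\rangle\cup\langle c,d\rangle.
    $$
    These vectors satisfy~\eqref{eq:path}.
    Both lie outside $\langle b,c\rangle$, which has index two in $\W$, so their sum lies in it.
    Write $p_0+q_0+t=\beta b+\gamma c$ with $\beta,\gamma\in\Z_2$, and put
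    $$
        p=p_0+\beta b \quad\text{and}\quad q=q_0+\gamma c.
    $$
    Then $p+q=t$, and none of the four determinants has changed.
\end{proof}

The second lemma tells us which vertices to delete.

\begin{lemma}\label{lem:euler}
    A simple plane triangulation with minimum degree at least four has a vertex of degree four or six, or two adjacent vertices of degree five.
\end{lemma}
\begin{proof}
    Otherwise each face has at most one vertex of degree five, and its other vertices have degree at least seven.
    If there are $n$ vertices, there are $2n-4$ faces by Euler's formula.
    Since a vertex $v$ lies on $\deg(v)$ faces,
    $$
        n=\sum_{\text{faces }f}\ \sum_{v\in f}\frac1{\deg(v)}
        \le(2n-4)\Bigl(\frac15+\frac17+\frac17\Bigr)
        =\frac{34}{35}(n-2),
    $$
    which is impossible.
\end{proof}

\section{The local reduction}\label{sec:fold}

For the construction below, let $G$ be a simple plane triangulation with at least five vertices in which every $3$-cycle bounds a face.
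The neighbors of a vertex $v$ form a cycle around $v$.
This cycle has no chord $xy$, since $vxy$ would not bound a face.
Its length is at least four, since otherwise it would bound a face and $G$ would be $K_4$.

By Lemma~\ref{lem:euler}, we can choose a set $X$ of one of the following two kinds.
In each case, the vertices outside $X$ with a neighbor in $X$ form a cycle $C=x_0x_1\cdots x_{2k-1}$ with $k\in\{2,3\}$, and $C$ bounds a face of $G-X$.
\begin{enumerate}
    \item[(i)] $X=\{v\}$, where $\deg(v)=2k\in\{4,6\}$.
    Here $C$ is the cycle around $v$.
    \item[(ii)] $X=\{u,v\}$, where $u$ and $v$ are adjacent and have degree five.
    Here $k=3$, and we write the cycles around $u$ and $v$ as
    $$
        x_5x_0x_1x_2v \quad\text{and}\quad x_2x_3x_4x_5u,
    $$
    respectively.
    The first cycle has no chord, so $x_0$ and $x_1$ are not adjacent to $v$.
    Hence the six vertices $x_i$ are distinct.
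\end{enumerate}

For $0<i<k$, the vertices $x_i$ and $x_{2k-i}$ are nonconsecutive on the cycle around some vertex of $X$, so they are not adjacent in $G$.
Delete $X$, join these $k-1$ pairs by disjoint arcs in the vacated face, and contract the arcs.
This folds $C$ onto a path of length $k$ and creates no loop.
Keeping one edge from each parallel class, we get a simple planar graph $G'$ with fewer vertices than $G$.
We call $G'$ a \emph{fold} of $G$.

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}[font=\small,line width=.6pt]
        \begin{scope}[xshift=-4cm]
            \draw (180:1.25)--(90:1.25)--(0:1.25)--(270:1.25)--cycle;
            \foreach \ang/\lab in {180/a,90/b,0/c,270/b}{
                \draw (0,0)--(\ang:1.25);
                \fill (\ang:1.25) circle (1.7pt);
                \node at (\ang:1.52) {$\lab$};
            }
            \node[circle,draw,fill=white,inner sep=1.3pt] at (0,0) {$p$};
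        \end{scope}
        \foreach \shift in {0,4}{
            \begin{scope}[xshift=\shift cm]
                \foreach \ang/\lab in {180/a,120/b,60/c,0/d,300/c,240/b}{
                    \draw (\ang:1.25)--(\ang+60:1.25);
                    \fill (\ang:1.25) circle (1.7pt);
                    \node at (\ang:1.52) {$\lab$};
                }
            \end{scope}
        }
        \foreach \ang in {0,60,120,180,240,300} \draw (0,0)--(\ang:1.25);
        \node[circle,draw,fill=white,inner sep=1.3pt] at (0,0) {$p$};
        \begin{scope}[xshift=4cm]
            \foreach \ang in {240,180,120,60} \draw (150:.48)--(\ang:1.25);
            \foreach \ang in {60,0,300,240} \draw (330:.48)--(\ang:1.25);
            \draw (150:.48)--(330:.48);
            \node[circle,draw,fill=white,inner sep=1.3pt] at (150:.48) {$p$};
            \node[circle,draw,fill=white,inner sep=1.3pt] at (330:.48) {$q$};
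        \end{scope}
    \end{tikzpicture}
    \caption{The labels on $C$ and $X$. The leftmost vertex is $x_0$, and $C$ is folded along the horizontal axis.}
    \label{fig:fold}
\end{figure}

\begin{lemma}\label{lem:fold}
    If the fold $G'$ has a good labeling, then so does $G$.
\end{lemma}
\begin{proof}
    Give each vertex of $G-X$ the label of its image in $G'$.
    Only nonadjacent vertices were identified, so edges map to edges and $3$-cycles map to $3$-cycles.
    This labeling of $G-X$ is therefore good.
    Every edge of $G$ lies on a face and every $3$-cycle bounds one, so it remains to label $X$ in such a way that each face meeting $X$ carries a basis.

    Starting from $x_0$, the labels on $C$ have the form $(a,b,c,d,c,b)$ if $k=3$ and $(a,b,c,b)$ if $k=2$; see Figure~\ref{fig:fold}.
    If $k=2$, put $d=b$.
    In either case, $a\ne b$, $b\ne c$, and $c\ne d$.

    In case~(i), apply Lemma~\ref{lem:path} with $t=0$, and label $v$ by $p=q$.
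    Each edge of $C$ carries one of the pairs $\{a,b\}$, $\{b,c\}$, $\{c,d\}$, so~\eqref{eq:path} covers all faces at $v$.

    In case~(ii), apply Lemma~\ref{lem:path} with $t=b+c$, and label $u$ by $p$ and $v$ by $q$.
    The paths $x_5x_0x_1x_2$ and $x_2x_3x_4x_5$ are labeled $(b,a,b,c)$ and $(c,d,c,b)$, so~\eqref{eq:path} covers the six faces containing exactly one of $u$ and $v$.
    For the remaining faces $uvx_2$ and $uvx_5$, substituting $q=p+b+c$ gives
    $$
        \br{p}{q}{c}=\br{p}{q}{b}=\br{p}{b}{c}=1.
    $$
    Thus the labeling of $G$ is good.
\end{proof}

We can now complete the induction.

\begin{proof}[Proof of Theorem~\ref{thm:good}]
    Let $G$ be a simple planar graph with $n$ vertices, and assume the theorem for graphs with fewer vertices.
    If $n\le4$, use distinct labels from
    \begin{equation}\label{eq:four}
        e_1,\quad e_2,\quad e_3,\quad e_1+e_2+e_3,
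    \end{equation}
    any three of which are independent.
    Let $n\ge5$.
    A good labeling stays good when edges are deleted, so we may add edges and assume that $G$ is a simple plane triangulation.

    If every $3$-cycle bounds a face, then a fold of $G$ has a good labeling by induction, and Lemma~\ref{lem:fold} applies.

    Otherwise some $3$-cycle $T$ has vertices on both sides.
    The subgraphs $G_1$ and $G_2$ in the two closed discs bounded by $T$ have good labelings by induction.
    Each labeling puts a basis on $T$, so they agree on $T$ after we compose one of them with a suitable element of $\GL(3,\Z_2)$.
    Every edge and every $3$-cycle of $G$ lies in $G_1$ or in $G_2$, so the combined labeling is good.
\end{proof}

\section{Five values}\label{sec:five}

The parity argument in this section is due to Choi and Kim.
The only change is that we control the degrees of the original vertices alone.

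\begin{theorem}[{\cite[Theorem~1.2]{CK}}]
    The following assertion is equivalent to the Four Color Theorem: each simple plane triangulation has a mod~$2$ characteristic function taking at most five values.
\end{theorem}
\begin{proof}
    A four-coloring by the vectors~\eqref{eq:four} is such a function.

    For the converse, it suffices to four-color a simple plane triangulation $G$.
    Given a face $vwx$, insert a vertex $y$ in it joined to $v,w,x$, and then a vertex in $wxy$ joined to $w,x,y$.
    The degrees of $v,w,x$ grow by $1,2,2$.
    Doing this once for each vertex $v$ of even degree in $G$, we obtain a simple plane triangulation $H\supseteq G$ in which all vertices of $G$ have odd degree.

    By assumption, some mod~$2$ characteristic function on $H$ omits two distinct values $p,q\in\W^\times$.
    Around a vertex labeled $t=p+q$, consecutive labels lie in distinct nonzero cosets of $\{0,t\}$.
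    There are three such cosets, and the coset $\{p,q\}$ is unused.
    The other two must alternate, so this vertex has even degree.
    Hence none of $p,q,t$ occurs on $V(G)$, and the remaining four values color $G$ properly.
\end{proof}

\end{document}
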